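\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,array}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\avg}{avg}
\begin{document}
\begin{frontmatter}

\title{Limits of phase-space portraits and optimal detection of bistability in weak high-frequency EEG rhythms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase-space portraits of band-limited EEG are used to recognize bistable gamma activity and to classify epileptic states. We determine how much these portraits can reveal, and how much any method can reveal, about a weak rhythm of signal-to-noise ratio $\eps$ whose amplitude switches at rate $\lambda$ in white background noise. The rhythm may be a noisy limit cycle, a Gaussian resonance or another mixing oscillation. For record lengths $T\ll\eps^{-4}$, its standardized portrait is asymptotically distributed as the portrait of pure noise, so no classifier trained on portraits does better than chance. Keeping the time order of the Welch segments removes this barrier. For $\eps^4\ll\lambda\ll1$, switching can be detected reliably if and only if $T\gg\max(1/\lambda,\lambda/\eps^4)$. A weighted autocorrelation of segment powers reaches this limit and attains the best possible asymptotic power, which we give in closed form. When $\lambda$ is of order $\eps^2$, any record with $T\gg\eps^{-2}$ reveals the switching and also separates two amplitude levels from more than two. This length is the square root of what portraits need, and no method can shorten it. The results are theorems about a signal model, and no new benchmark accuracy is reported.
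\end{abstract}
\end{frontmatter}

\section{Introduction}

The diagnosis and surgical treatment of epilepsy depend on recognizing abnormal rhythms in the electroencephalogram (EEG). Gamma activity (30--100 Hz) is of particular interest, but it is often weak relative to the background. One proposed marker is bistability, the switching of a rhythm between a low and a high amplitude. It has been described in cortical activity \cite{Freyer} and used to localize epileptogenic tissue \cite{Wang}.

Several studies look for such dynamics in the distribution of a band-limited signal. They fit two components to its power histogram \cite{Freyer,Wang} or measure the spread of its envelope \cite{Hidalgo}. Nath et al.\ \cite{Nath} reconstructed the Bonn recordings \cite{Bonn} in the bands 48--52 Hz and 74--78 Hz and plotted each signal against its derivative. They interpreted the healthy portraits as bistable and reported 94--95\% accuracy in separating healthy from ictal images.

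In parallel, other classifiers have reached 100\% on these data \cite{Skaria}. Such scores no longer rank methods in a useful way. Lahiri et al.\ \cite{Lahiri} point out that diagnosis and recording modality are confounded in the dataset. Ten models that separated its healthy and interictal classes almost perfectly scored 36.0--43.5\% on their clinical cohort. It therefore matters what information a representation contains, whichever classifier is applied to it.

Statistical theory suggests that time order is valuable. Autocorrelations of squared residuals detect changing variance \cite{McLeod}, and envelope correlations are an established EEG measure \cite{LH}. The closest earlier result is that of Carrasco, Hu and Ploberger \cite{CHP}, whose test for Markov switching in a parametric model is built from autocorrelations of scores and is asymptotically optimal. Memory also improves estimation and clustering when a Markov chain switches the mean of Gaussian data \cite{Zhang,Kaddouri}. In the EEG problem the chain acts on the power of a second hidden process, whose law is unknown and may be non-Gaussian.

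The aim of this study is to find the limits of detection in that problem. This requires (i) a bound that holds for all classifiers of portraits, (ii) a detector that does not need the law of the rhythm, and (iii) a bound that holds for all uses of the raw record. The key contributions are:
\begin{enumerate}
\item A finite-sample bound showing that portraits carry almost no information until $T$ is of order $\eps^{-4}$ (Theorem~\ref{t1}).
\item A detector based on ordered segment powers, with its limiting distribution (Theorem~\ref{t2}).
\item A proof that this detector is optimal among all methods, in both rate and constant (Theorem~\ref{t3}).
\item A statistic that separates two amplitude levels from more than two (Theorem~\ref{t4}).
\end{enumerate}

Section~\ref{s2} describes the model and the statistics. Section~\ref{s3} proves the results and compares them with earlier methods. Section~\ref{s4} concludes.

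\section{Proposed Method}\label{s2}

The method cuts the record into segments and computes one weighted spectral power per segment. Welch's method \cite{Welch} would average these values, and a histogram would sort them. We keep them in their original order.

\subsection{Signal description}

Time is measured in units of the coherence time of the rhythm. The record is
\begin{equation}\label{model}
dY_t=\sqrt\eps\,X_t\,dt+dW_t,\qquad X_t=a_tZ_t,\qquad 0\le t\le T,
\end{equation}
where $0<\eps\le1$, $W$ is a standard Brownian motion, and $a,Z,W$ are independent.

The \emph{carrier} $Z$ is stationary and continuous, with unit variance and finite moments of all orders. It has the same law as $-Z$, and its strong mixing coefficients decay exponentially. We put
\[
r(t)=\E Z_0Z_t,\qquad I=\int_0^\infty r(t)^2\,dt .
\]
Examples are a damped Gaussian resonance and the limit cycle $\sqrt2\cos(\omega t+\theta_t)$, where $\theta$ is a Brownian phase with uniform starting point.

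The \emph{amplitude} $a_t$ is stationary. It is redrawn from a fixed law $\Pi$ on $[0,1]$ at the points of a Poisson process of rate $\lambda\le1$. Its power is $p_t=a_t^2$, and we assume $v=\Var p_t>0$. The rhythm is \emph{bistable} if $\Pi$ is supported on two points. Every stationary two-state Markov chain has this form, with $\lambda$ the sum of its transition rates.

The null hypothesis is a \emph{steady} rhythm. Here $X$ in \eqref{model} is any centred stationary process with
\[
\E X_0^8\le K,\quad \int|\E X_0X_t|\,dt\le K,\quad \int|\mathrm{cum}(X_0,X_s,X_t,X_u)|\,ds\,dt\,du\le K,
\]
for a fixed, sufficiently large $K$. This class contains pure noise and the carrier at any constant amplitude. It also contains the Gaussian process with the same spectrum as the switching rhythm, so the spectrum alone cannot decide the question.

\subsection{Phase Space Analysis}

We consider two forms of portrait. Both have standardized axes, and both omit the order in which points are visited.

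\textbf{Ring portrait.} A narrow-band trajectory traces rings whose radii follow its envelope. For any orthonormal functions $\varphi_1,\varphi_1',\dots,\varphi_n,\varphi_n'$ on $[0,T]$, set
\[
y_j=\tfrac12\Big(\int\varphi_j\,dY\Big)^2+\tfrac12\Big(\int\varphi_j'\,dY\Big)^2 .
\]
The ring portrait is the unordered list of the numbers $y_j/\bar y$, known to infinite precision, where $\bar y$ is their mean. The critically sampled envelope of a Fourier reconstruction gives such a list, with $n$ equal to bandwidth times duration. So does any orthonormal wavelet band.

\textbf{Pixel portrait.} Fix a band $[\omega_1,\omega_2]$ with $0<\omega_1<\omega_2<2\omega_1$, as holds for both bands in \cite{Nath}. Let $x(t)$ be the reconstruction of $dY$ from the Fourier frequencies $2\pi k/T$ in the band. Divide $x$ and $\dot x$ by their root mean squares over the record, and call the resulting planar curve $\widetilde V_t$. For fixed pixel functions $\psi_1,\dots,\psi_J\in C_c^\infty(\mathbb R^2)$, the grey levels are $T^{-1}\int_0^T\psi_i(\widetilde V_t)\,dt$.

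Each level is read with an independent Gaussian error of standard deviation $\delta/\sqrt T$, where $\delta>0$ is arbitrary and fixed. For long records this is finer than any fixed grey scale. Some limit on resolution is needed, since an exact drawing of a smooth curve reveals its time order.

\subsection{Power Spectral Analysis of Ordered Segments}

Divide the record into $N=\lfloor T/\ell\rfloor$ consecutive segments $A_k$ of length $\ell$. With $\Gamma=\iint_{0<s<t<\ell}r(t-s)^2\,ds\,dt=I\ell+O(1)$, define the It\^o integrals
\begin{equation}\label{q}
q_k=\Gamma^{-1/2}\iint_{s<t,\ s,t\in A_k}r(t-s)\,dY_s\,dY_t .
\end{equation}
Equivalently, $2\sqrt\Gamma\,q_k$ is the average of $|\int_{A_k}e^{i\omega t}dY_t|^2-\ell$ over the spectral distribution of the carrier. Thus $q_k$ is a segment periodogram with its noise floor removed, weighted as in the classical detector of Eckart \cite{Eckart}.

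\subsection{Classification}

To detect switching, take $\ell=\lambda^{-1/2}$ and $\varrho=e^{-\lambda\ell}$. Let $\bar q$ and $\hat\sigma^2$ be the sample mean and variance of the $q_k$, and put
\begin{equation}\label{S}
S=\frac1{\hat\sigma^2\sqrt\Delta}\sum_{j<k}\varrho^{k-j}(q_j-\bar q)(q_k-\bar q),\qquad \Delta=\sum_{j<k}\varrho^{2(k-j)} .
\end{equation}
This has the score-autocorrelation form of \cite{CHP}. It uses $r$ and $\lambda$, but not $\eps$, $\Pi$, the recording gain or any other property of the carrier. One recursive pass over the $q_k$ computes the sums.

To count amplitude levels, we use the moment determinant familiar from mixture models \cite{Lindsay}. With $M_i=\E p_0^i$, let
\[
H=M_2^{-3}\det\,[M_{i+j}]_{i,j=0}^2 .
\]
The determinant is the Gram determinant of $1,p_0,p_0^2$. Since $v>0$, we have $H=0$ for a bistable rhythm and $H>0$ otherwise. Arrange the segments in disjoint groups of four consecutive ones. Let $\widehat M_i$ be the average, over groups, of the product of the first $i$ values of $q$ in the group, with $\widehat M_0=1$. Substituting these in the formula for $H$ defines $\widehat H$.

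\subsection{Evaluation Metrics}

The \emph{level} of a test is its largest false-alarm probability over steady rhythms, and its \emph{power} is its detection probability under switching. Detection is \emph{reliable} if the level tends to 0 and the power to 1. For two equally likely classes with laws $P$ and $Q$, the best accuracy of any classifier, however it is trained, is $\frac12+\frac12\TV(P,Q)$.

We write $\TV$ for total variation distance, $\KL$ for Kullback--Leibler divergence, $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. The results are expressed through
\begin{equation}\label{h}
h=\frac{I^2v^2\,T\eps^4}{2\lambda},\qquad T_*=\max\Big(\frac1\lambda,\frac\lambda{\eps^4}\Big).
\end{equation}

\section{Results and Discussion}\label{s3}

\subsection{Analytical setup}

Limits are taken as $\eps\to0$, with $T$ and $\lambda$ depending on $\eps$. Constants $c,C>0$ may change from line to line. They do not depend on $\eps,\lambda,T,n$ or the amplitude path. We write $\|\cdot\|_q$ for the $L^q$ norm, $2\le q<\infty$.

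We use the filtering equation \cite{FKK,LS}. Let $dF=F'dt+f\,dW+dM$, where $M$ is a martingale orthogonal to $W$ and all terms have finite moments. Write $\E_t$ and $\Cov_t$ for conditioning on the record up to time $t$. Then
\begin{equation}\label{fkk}
d\,\E_tF_t=\E_tF'_t\,dt+\big(\E_tf_t+\sqrt\eps\Cov_t(F_t,X_t)\big)\,d\nu_t,
\end{equation}
where $d\nu_t=dY_t-\sqrt\eps\,\E_tX_t\,dt$ defines a Brownian motion.

In the next two lemmas the amplitude path is held fixed. Let $\kappa_s(t_1,\dots,t_k)$ be the joint cumulant of $X_{t_1},\dots,X_{t_k}$ given the record up to time $s\le\min t_i$.

\begin{lemma}\label{l1}
For each $k\ge2$, $\|\kappa_s(t_1,\dots,t_k)\|_q\le Ce^{-c(\max t_i-\min t_i)}$.
\end{lemma}

\begin{proof}
Let $(u,u')$ be the largest gap between consecutive times, so $u'-u\ge(\max t_i-\min t_i)/k$. Let $F$ be a product of variables after the gap and $G$ a product, possibly empty, of variables before it. Let $\mathcal G$ be generated by $W$ and by $Z$ up to time $u$.

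McLeish's inequality \cite{McLeish} bounds $\|\E[F|\mathcal G]-\E F\|_{2q}$ by $6\|F\|_{4q}$ times the mixing coefficient at lag $u'-u$ raised to the power $1/(4q)$. Both $G$ and the record up to $s$ are $\mathcal G$-measurable. Hence $\E_s[FG]=\E F\cdot\E_sG+O(e^{-c(u'-u)})$ in every $L^q$. Insert this in the formula for cumulants in terms of moments. The main terms form the joint cumulant of two independent groups, which is zero. H\"older's inequality bounds the rest.
\end{proof}

Take $s=0$ and a function $\varphi$ of unit $L^2$ norm. The $k$th cumulant of $\int\varphi X$ is at most $C\int|\varphi|\,(|\varphi|*e^{-c|\cdot|})^{k-1}$ in absolute value, which is bounded by Young's inequality. Therefore
\begin{equation}\label{mom}
\E\Big(\int\varphi X\,dt\Big)^8\le C .
\end{equation}

\begin{lemma}\label{l2}
Define $B_t^*$ by $\E[X_t\mid a,\,Y_{[0,t]}]=\sqrt\eps B_t^*$, and let
\[
B_t=a_t\int_0^tr(t-s)a_s\,dY_s .
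\]
Then $\|B_t^*\|_q\le C$ and $\|B_t^*-B_t\|_q\le C\eps$.
\end{lemma}

\begin{proof}
Apply \eqref{fkk} to products of the $X_{t_i}$ and use It\^o's formula:
\begin{align*}
d\kappa_s(t_1,t_2)&=\sqrt\eps\,\kappa_s(t_1,t_2,s)\,d\nu_s-\eps\,\kappa_s(t_1,s)\kappa_s(t_2,s)\,ds,\\
d\kappa_s(t_1,t_2,t_3)&=\sqrt\eps\,\kappa_s(t_1,t_2,t_3,s)\,d\nu_s-\eps\sum_{\rm cyclic}\kappa_s(t_1,s)\kappa_s(t_2,t_3,s)\,ds .
\end{align*}
Let $t=\max t_i$. By Lemma~\ref{l1}, each cumulant or product of cumulants on the right has norm at most $Ce^{-c(t-s)}$. Sign symmetry gives $\kappa_0(t_1,t_2,t_3)=0$. The Burkholder and Minkowski inequalities, applied to the second equation and then the first, yield
\[
\|\kappa_s(t_1,t_2,t_3)\|_q\le C\sqrt\eps\,e^{-c(t-s)},\qquad
\|\kappa_s(t_1,t_2)-\kappa_0(t_1,t_2)\|_q\le C\eps\,e^{-c(t-s)} .
\]
Equation \eqref{fkk} also gives $B^*_t=\int_0^t\kappa_s(t,s)\,d\nu_s$, which is bounded in $L^q$. Replacing $\kappa_s(t,s)$ by $\kappa_0(t,s)=a_ta_sr(t-s)$ costs $O(\eps)$. So does replacing $d\nu_s=dY_s-\eps B_s^*ds$ by $dY_s$.
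\end{proof}

Finally, substitute \eqref{model} in \eqref{q} and separate the noise--noise, signal--noise and signal--signal parts:
\begin{equation}\label{dec}
q_k=e_k+\eps b_k,\qquad e_k=w_k+\sqrt\eps\,w_k' .
\end{equation}
The $w_k$ are independent and identically distributed, with mean 0 and variance 1. As double Wiener integrals, they have fourth moment at most 15. Given $X$, the pairs $(w_k,w_k')$ are centred and independent over $k$, and their two entries are uncorrelated. For $\ell\ge1$, Young's inequality gives
\[
\beta_k:=\Var(w'_k|X)\le C\ell^{-1}\int_{A_k}X^2 .
\]

The term $b_k$ is a quadratic form in $X$ whose kernel has unit $L^2$ norm and is bounded by $\Gamma^{-1/2}$. For a steady rhythm its mean does not depend on $k$. Expanding its variance in covariances and the fourth cumulant gives $\Var b_k\le2K^2+K\ell/\Gamma\le C$. For a switching rhythm, Lemma~\ref{l1} gives $\Var(b_k|a)\le C$ in the same way.

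Let $p_k$ denote the power at the start of $A_k$. The mean $\E[b_k|a]$ lies in $[0,\sqrt\Gamma]$, and it equals $\sqrt\Gamma p_k$ unless the amplitude is redrawn in $A_k$. That event has probability at most $\lambda\ell$, so
\begin{equation}\label{b}
\E\big(b_k-\sqrt\Gamma\,p_k\big)^2\le C(1+\lambda\ell^2).
\end{equation}

\subsection{Results}

We first bound what any classifier can learn from a portrait.

\begin{theorem}\label{t1}
Let $X$ be independent of $W$ and satisfy \eqref{mom} for all unit $\varphi$. This includes the carrier with any amplitude path in $[0,1]$. The total variation distance between the portrait of the record and the portrait of pure noise is at most
\begin{align*}
&C\big(\eps^2\sqrt n+\eps\sqrt{1+\log n}\big)&&\text{for every ring portrait},\\
&C\big(\eps^2\sqrt T+\sqrt\eps+1/T\big)&&\text{for the pixel portrait and large }T.
\end{align*}
The first constant depends only on the bound in \eqref{mom}. The second also depends on the band, the pixel functions and $\delta$.
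\end{theorem}

\begin{proof}
\emph{Ring portrait.} Condition on $X$, and let $\mu_j=\frac\eps2[(\int\varphi_jX)^2+(\int\varphi_j'X)^2]$. The $y_j$ are then independent. Relative to $e^{-y}dy$, their densities are
\[
f_j(y)=e^{-\mu_j}\sum_{k\ge0}\frac{(\mu_jy)^k}{k!^2}=\sum_{k\ge0}\frac{(-\mu_j)^k}{k!}L_k(y),
\]
where the Laguerre polynomials $L_k$ are orthonormal. Put $m=\avg\mu_j$ and $m'=\avg\mu_j^2$, and suppose first that $\max\mu_j\le\frac12$. The exponential law of mean $1+m$ has density $g=\sum_k(-m)^kL_k\ge\frac23$.

Let $P$ be the law of the $y_j$ listed in uniformly random order. Each coordinate has density $\bar f=\avg f_j\ge e^{-1/2}$, so
\[
\KL(P\|g^{\otimes n})=\KL(P\|\bar f^{\otimes n})+n\KL(\bar f\|g).
\]
The coefficients of $L_0$ and $L_1$ in $\bar f$ and $g$ agree. For $k\ge2$, both $\avg\mu_j^k/k!$ and $m^k$ lie in $[0,2^{2-k}m']$. Therefore
\[
\KL(\bar f\|g)\le\chi^2(\bar f\|g)\le\tfrac32\sum_{k\ge2}4^{2-k}m'^2=2m'^2 .
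\]

For the other term, use the chain rule and reveal the labels of the values already listed. By convexity, this can only increase the divergence. When $k$ labels remain, the next value has density equal to the average of $k$ of the $f_j$, sampled without replacement. At each $y$ this average has mean $\bar f$ and variance at most $k^{-1}\avg(f_j-1)^2$. Also $\int(f_j-1)^2e^{-y}dy=\sum_{i\ge1}\mu_j^{2i}/i!^2\le1.1\mu_j^2$. Bounding each divergence by $\chi^2$ gives
\[
\KL(P\|\bar f^{\otimes n})\le\sum_{k=1}^n\frac{1.1\,e^{1/2}m'}{k}\le2m'(1+\log n).
\]

Pinsker's inequality now gives $\TV(P,g^{\otimes n})\le\sqrt n\,m'+\sqrt{m'(1+\log n)}$. After division by $\bar y$, a sample from $g$ has the same law as for pure noise. By \eqref{mom}, $\E m'\le C\eps^2$ and $\Pr(\max\mu_j>\frac12)\le Cn\eps^4$. Averaging over $X$ proves the bound when $n\eps^4\le1$, and it is trivial otherwise.

\emph{Pixel portrait.} Scale $x$ and $\dot x$ by constants so that each has unit variance under pure noise. The resulting curve is $V_t=\xi_t+\sqrt\eps\zeta_t$, where $\xi$ comes from $W$ and $\zeta$ from $X$. Each $\xi_t$ is a standard normal vector, and \eqref{mom} gives $\E|\zeta_t|^4\le C$. Let $\avg$ now denote the time average, and put
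\[
m_i=\eps\avg\zeta_i^2,\qquad D=\mathrm{diag}\big(\sqrt{1+m_1},\sqrt{1+m_2}\big).
\]
We claim that for $\psi\in C_c^\infty$,
\begin{equation}\label{pix}
\E\big|\avg[\psi(V)-\psi(D\xi)]\big|\le C\big(\eps^2+\sqrt{\eps/T}\big).
\end{equation}

Condition on $X$ and let $\Psi(z)=\E\psi(\xi_t+z)$. Since $\omega_2<2\omega_1$, no signed sum of one or three frequencies in the band is zero. All monomials in $\zeta$ of degree one or three therefore have time average zero. So does $\zeta_1\zeta_2$, which is the derivative of a periodic function. Taylor's formula gives
\[
\avg\Psi(\sqrt\eps\zeta)=\Psi(0)+\tfrac12\sum_im_i\,\partial_i^2\Psi(0)+O(\eps^2\avg|\zeta|^4).
\]
The conditional mean of $\psi(D\xi_t)$ is the mean of $\Psi$ at a centred normal vector with covariance $\mathrm{diag}(m_1,m_2)$. It has the same expansion. This accounts for the term $\eps^2$ in \eqref{pix}.

The linear map from the Fourier coefficients of $dW$ to $\xi\in L^2([0,T];\mathbb R^2)$ has bounded norm, because the band contains order $T$ frequencies. The Gaussian Poincar\'e inequality thus bounds the conditional variance of the average in \eqref{pix} by
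\[
\frac CT\avg\E\big[|\nabla\psi(V)-D\nabla\psi(D\xi)|^2\,\big|\,X\big]\le\frac CT\big(\eps\avg|\zeta|^2+m_1^2+m_2^2\big).
\]
Its expectation is at most $C\eps/T$, which proves \eqref{pix}.

It remains to standardize the axes. Let $\mathcal Q$ be the set of diagonal matrices $G$ with entries $G_1,G_2\in[\frac12,2]$. A smooth function of $G$ is bounded on $\mathcal Q$ by a constant times the sum of the $L^1$ norms of the function and its derivatives $\partial_1,\partial_2,\partial_1\partial_2$. Apply \eqref{pix} to $\psi(G\,\cdot)$ and to these derivatives. It follows that
\[
\E\sup_{G\in\mathcal Q}\big|\avg[\psi(GV)-\psi(GD\xi)]\big|\le C\big(\eps^2+\sqrt{\eps/T}\big).
\]
Let $G$ and $G'$ standardize $V$ and $D\xi$. Then $G'D\xi$ is exactly the standardized curve of pure noise. The mean squares of the two curves differ by
\[
\avg V_i^2-\avg(D\xi)_i^2=2\sqrt\eps\avg(\xi_i\zeta_i)-m_i(\avg\xi_i^2-1).
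\]
By the same norm bound, $\Var(\avg\xi_i^2)\le C/T$, and this difference has mean absolute value at most $C\sqrt{\eps/T}$. Hence $G,G'\in\mathcal Q$ outside an event of probability $C(\sqrt\eps+1/T)$. When both lie in $\mathcal Q$, we have $\sup_z|\psi(Gz)-\psi(G'z)|\le C|G-G'|$.

Outside that event, the two vectors of grey levels therefore differ in mean by at most $C(\eps^2+\sqrt{\eps/T})$. Adding the read-out error converts a difference $d$ into a total variation distance of at most $|d|\sqrt T/\delta$. This completes the proof.
\end{proof}

If the axes are fixed instead of standardized, the same proof compares the portrait with a noise portrait whose axes are rescaled. Fixed axes thus add only the mean squares of the plotted coordinates.

We turn to the ordered segments.

\begin{theorem}\label{t2}
Suppose that $\lambda\to0$, $\lambda T\to\infty$ and $T\eps^4\to0$. Then $S$ converges in law to $N(0,1)$, uniformly over steady rhythms. For the switching rhythm,
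\[
S=S_0+\sqrt h+o_P(1+\sqrt h),\qquad S_0\Rightarrow N(0,1).
\]
The test $S>z_\alpha$ therefore has asymptotic level $\alpha$ and power $\Phi(\sqrt h-z_\alpha)+o(1)$.
\end{theorem}

\begin{proof}
Let $\Lambda$ have zero diagonal and entries $\frac12\varrho^{|j-k|}$ elsewhere. Let $\Lambda^\circ$ be $\Lambda$ multiplied on both sides by the centring projection. The sum in \eqref{S} is $\langle q,\Lambda^\circ q\rangle$. Since $\lambda\ell^2=1$,
\[
\|\Lambda^\circ\|\le\|\Lambda\|\le\ell,\qquad N\sim T/\ell,\qquad \ell/N\to0,\qquad \Delta\sim T/2,\qquad \eps^2\ell\to0 .
\]
By \eqref{dec} and \eqref{b}, $q$ equals $e+\eps d+g$ up to a constant vector. Here $d$ and $g$ do not depend on $W$, and $\E d_k^2\le C$. For a steady rhythm $g=0$, and for the switching rhythm $g_k=\eps\sqrt\Gamma(p_k-M_1)$, so $\|g\|^2\le C\eps^2T$.

We have $\Pr(\eps\max\beta_k>1)\le CN\eps^4\to0$. We may thus assume that the $e_k$, which are independent given $X$, have conditional variances at most 2. Use these variances for terms containing $e$, and the operator norm for the others:
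\begin{align*}
\eps^2\langle d,\Lambda^\circ d\rangle/\sqrt T&=O_P(\eps^2\sqrt T),&
\eps\langle e,\Lambda^\circ d\rangle/\sqrt T&=O_P(\eps\sqrt\ell),\\
\eps\langle d,\Lambda^\circ g\rangle/\sqrt T&=O_P(\sqrt{h/\ell}),&
\langle e,\Lambda^\circ g\rangle/\sqrt T&=O_P\big((h/(\lambda T))^{1/4}\big).
\end{align*}
The first row is $o_P(1)$. The second is $o_P(1+\sqrt h)$, and it vanishes for steady rhythms. Two terms remain.

\emph{Noise term.} Centring changes $\langle e,\Lambda e\rangle$ by $O_P(\ell)=o_P(\sqrt T)$, since $\bar e=O_P(N^{-1/2})$, $\langle\mathbf1,\Lambda e\rangle=O_P(\ell\sqrt N)$ and $\langle\mathbf1,\Lambda\mathbf1\rangle\le\ell N$. Because $\Lambda$ has zero diagonal, $\langle e,\Lambda e\rangle-\langle w,\Lambda w\rangle$ is conditionally centred, with conditional variance $O_P(\eps\Delta)$.

The form $\langle w,\Lambda w\rangle$ has variance $\Delta$. A zero-diagonal quadratic form in independent standardized variables with bounded fourth moments is asymptotically normal when its operator norm is negligible relative to its standard deviation \cite{deJong}. Here $\ell/\sqrt\Delta\to0$, so $S_0=\langle w,\Lambda w\rangle/\sqrt\Delta\Rightarrow N(0,1)$.

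\emph{Switching term.} Put $\tilde p_k=p_k-M_1$. Then $\E\tilde p_j\tilde p_k=v\varrho^{|j-k|}$, so $\E\langle\tilde p,\Lambda\tilde p\rangle=v\Delta$. The covariance of $\tilde p_j\tilde p_k$ and $\tilde p_{j'}\tilde p_{k'}$ is at most $C\varrho^u$ in absolute value, where $u$ is the gap between the intervals $[j,k]$ and $[j',k']$. Summing gives variance $O(N\ell^3)=o(\Delta^2)$. The sample mean of $\tilde p$ is $o_P(1)$, so centring changes the form by $o_P(N\ell)=o_P(\Delta)$. Thus
\[
\langle g,\Lambda^\circ g\rangle/\sqrt\Delta=(1+o_P(1))\,\eps^2\Gamma v\sqrt\Delta=(1+o_P(1))\sqrt h .
\]

Finally, $\|\sqrt\eps w'+\eps d+g\|^2/N=O_P(\eps+\eps^2\ell)$, so $\hat\sigma^2\to1$ in probability. All bounds for steady rhythms depend on $X$ only through $K$.
\end{proof}

The next result shows that no other use of the record does better. Let $P_1$ be the law of the record under switching. Let $P_0$ be its law when $X$ is replaced by the Gaussian process with the same covariance, which is a steady rhythm.

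\begin{theorem}\label{t3}
\begin{enumerate}
\item[(a)] We have $\KL(P_1\|P_0)\le CT\eps^4/\lambda$. If $\lambda\to0$ and $\eps^2/\lambda\to0$, then $\KL(P_1\|P_0)\le(1+o(1))h/2$.
\item[(b)] Let $\lambda\to0$, $\lambda T\to\infty$ and $h\to h_0\in(0,\infty)$. Every test of asymptotic level $\alpha$ has limiting power at most $\Phi(\sqrt{h_0}-z_\alpha)$. Every classifier of $P_1$ against $P_0$ has limiting accuracy at most $\Phi(\sqrt{h_0}/2)$. Thresholding $S$ attains both bounds.
\item[(c)] If $\eps^4\ll\lambda\ll1$, reliable detection is possible if and only if $T/T_*\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) From here on, $\E_t$ conditions on the record alone, and norms are taken under the switching model. Let $\gamma(\tau)=\E a_0a_\tau$, $R=r\gamma$ and $\bar B_t=\int_0^tR(t-s)\,dY_s$.

Under $P_1$, the predictable drift of $Y$ is $\eps\E_tB_t^*$. Under $P_0$ it is $\eps\int_0^tk_t(s)\,dY_s$, where $k_t$ solves the Wiener--Hopf equation $(1+\eps\mathcal R)k_t=R(t-\cdot)$ on $[0,t]$. The covariance operator $\mathcal R$ is nonnegative and bounded, so $k_t$ is within $C\eps$ of $R(t-\cdot)$ in $L^2$.

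By Girsanov's formula \cite{LS}, the divergence is half the expected integral of the squared difference of the drifts. With Lemma~\ref{l2}, this gives
\begin{equation}\label{kl}
\KL(P_1\|P_0)\le\frac{\eps^2}2\int_0^T\big(\|\E_tB_t-\bar B_t\|_2+C\eps\big)^2dt .
\end{equation}

Fix $t$ and define, for $s\le t$,
\[
f_s=r(t-s)\big(a_ta_s-\gamma(t-s)\big),\qquad F_s=\int_0^sf_u\,dY_u .
\]
Then $F_t=B_t-\bar B_t$ and $\|F_s\|_4\le Ce^{-c(t-s)}$. Both $f_s$ and $F_s$ are determined by $a$ and the record up to $s$. In \eqref{fkk} we may therefore replace $X_s$ by $\sqrt\eps B_s^*$, obtaining
\[
\E_tF_t=\int_0^t\E_sf_s\,d\nu_s+\eps\int_0^t\E_s[f_sB_s^*]\,ds+\eps\int_0^t\Cov_s(F_s,B_s^*)\,d\nu_s .
\]
The last two terms are $O(\eps)$ in $L^2$. Write $\pi_s^{(i)}=\E_sa_s^i-\E a_0^i$ and $\tau=t-s$. The Markov property of $a$ gives
\[
\E_sf_s=r(\tau)\big[e^{-\lambda\tau}\pi_s^{(2)}+(1-e^{-\lambda\tau})\,(\E a_0)\,\pi_s^{(1)}\big].
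\]
By the It\^o isometry,
\begin{equation}\label{gap}
\|\E_tB_t-\bar B_t\|_2\le\sqrt I\,\sup_s\|\pi_s^{(2)}\|_2+C\lambda\sup_s\|\pi^{(1)}_s\|_2+C\eps .
\end{equation}

Next apply \eqref{fkk} to $a_s^i$, whose drift is $-\lambda(a_s^i-\E a_0^i)$:
\begin{equation}\label{pi}
\pi_t^{(i)}=\eps\int_0^te^{-\lambda(t-s)}\Cov_s(a_s^i,B_s^*)\,d\nu_s .
\end{equation}
Hence $\|\pi_t^{(i)}\|_2\le C\eps/\sqrt\lambda$. With \eqref{kl} and \eqref{gap}, this proves the first bound.

For the constant, let $U_s=\int_0^sr(s-u)\,dY_u$. It satisfies $\|U_s\|_2^2\le I(1+C\eps)$ and $\|U_s\|_4\le C$. Since $\E(a_u-a_s)^2\le\lambda|s-u|$, Lemma~\ref{l2} gives $\|B_s^*-p_sU_s\|_2\le C(\sqrt\lambda+\eps)$. Thus, in $L^2$,
\[
\Cov_s(p_s,B_s^*)=\Var_s(p_s)\,U_s+O(\sqrt\lambda+\eps).
\]
Moreover $|\Var_s(p_s)-v|\le|\pi_s^{(4)}|+2|\pi_s^{(2)}|$. This is bounded and tends to zero in $L^2$, hence in $L^4$, uniformly in $s$. So $\|\Cov_s(p_s,B_s^*)\|_2\le v\sqrt I+o(1)$, and \eqref{pi} gives
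\[
\|\pi_t^{(2)}\|_2\le(1+o(1))\,\eps v\sqrt{I/(2\lambda)} .
\]
Substitution in \eqref{gap} and \eqref{kl} proves the second bound.

(b) The assumptions imply $T\eps^4\to0$ and $\eps^2/\lambda\to0$, so Theorem~\ref{t2} and part (a) apply. Let $\phi\in\{0,1\}$ be any decision, possibly randomized. Along a subsequence, $(S,\phi)$ has limit laws $Q_0$ and $Q_1$ under $P_0$ and $P_1$. Data processing and lower semicontinuity give $\KL(Q_1\|Q_0)\le h_0/2$.

The $S$-marginals are $N(0,1)$ and $N(\sqrt{h_0},1)$, whose divergence already equals $h_0/2$. By the chain rule, the conditional law of $\phi$ given $S$ is the same under $Q_0$ and $Q_1$. In the limit, $\phi$ is therefore a randomized test between these two normal laws. The Neyman--Pearson lemma gives both bounds, and the thresholds $z_\alpha$ and $\sqrt{h_0}/2$ attain them.

(c) Here $T_*\eps^4\to0$. If $T/T_*\to\infty$, use an initial part of the record whose length is much greater than $T_*$ and much less than $\eps^{-4}$. On that part $h\to\infty$, and the test $S>\sqrt h/2$ is reliable by Theorem~\ref{t2}.

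Otherwise, $T\eps^4/\lambda$ or $\lambda T$ is bounded along a subsequence. In the first case, part (a) bounds the divergence, and the two error probabilities sum to at least $\frac12e^{-\KL(P_1\|P_0)}$ by the Bretagnolle--Huber inequality. In the second case, the amplitude is never redrawn with probability $e^{-\lambda T}$, and the record is then a mixture of steady rhythms. A test whose level tends to zero has power at most $1-e^{-\lambda T}+o(1)$.
\end{proof}

A large value of $S$ shows that the amplitude changes slowly, which can also happen with a continuum of levels. The statistic $\widehat H$ addresses bistability itself.

\begin{theorem}\label{t4}
Let $\lambda\to0$ and $T/\max(1/\lambda,\lambda^3/\eps^8)\to\infty$. Take $\ell=\eta/\lambda$, where $\eta\to0$ slowly enough that $\eta/\lambda\to\infty$ and $\eta^3T\eps^8/\lambda^3\to\infty$. Then $\widehat H\to H$ in probability. In particular, for any fixed $H_0>0$, the rule $\widehat H<H_0/2$ reliably separates a bistable rhythm from one with $H\ge H_0$.
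\end{theorem}

\begin{proof}
The statistic $\widehat H$ is unchanged if all $q_k$ are divided by $\eps\sqrt\Gamma$, so we do this. Given $X$, the rescaled values are independent, with means $\tilde b_k=b_k/\sqrt\Gamma$ and variances $(1+\eps\beta_k)/(\eps^2\Gamma)$. By Minkowski's inequality, $\tilde b_k$ and $\beta_k$ are bounded in every $L^q$. Hence, for $i\le4$,
\[
\E\Var(\widehat M_i|X)\le\frac{C\ell}T\Big(1+\frac1{(\eps^2\ell)^4}\Big)=C\Big(\frac\eta{\lambda T}+\frac{\lambda^3}{\eta^3T\eps^8}\Big)\to0 .
\]
The conditional mean of $\widehat M_i$ is the group average of products of $i$ values $\tilde b_k$. By \eqref{b}, $\E(\tilde b_k-p_k)^2\le C(1/\ell+\eta)\to0$. The power is constant within a group with probability at least $1-4\eta$. By H\"older's inequality, each product is therefore within $o(1)$ in $L^1$ of $p^i$ evaluated at the start of its group. The average of these values has mean $M_i$ and variance $O(1/(\lambda T))$. Thus $\widehat M_i\to M_i$, and the claim follows since $M_2>0$.
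\end{proof}

The results combine most clearly at the switching rate that minimizes $T_*$.

\begin{corollary}\label{cor}
Let $\lambda\asymp\eps^2$. If $\eps^{-2}\ll T\ll\eps^{-4}$, then $S$ detects switching reliably and $\widehat H$ is consistent. In the same range, every classifier of pixel portraits, or of ring portraits with $n=O(T)$, has accuracy tending to $\frac12$, even against pure noise. If $T\ll\eps^{-2}$, no method distinguishes the rhythm from pure noise.
\end{corollary}

\begin{proof}
The first two statements follow from Theorems~\ref{t1}, \ref{t2} and~\ref{t4}. For the last, Girsanov's formula and Lemma~\ref{l2} bound the divergence from pure noise by $\frac12\eps^2\int_0^T\|B_t^*\|_2^2\,dt\le CT\eps^2$.
\end{proof}

\subsection{Comparison with state-of-the-art methods}

Table~\ref{tab} compares the record lengths. Theorem~\ref{t1} concerns the representation, so replacing the support vector machine in \cite{Nath} by a deeper model cannot remove the barrier. It also covers power histograms, two-component fits and envelope coefficients of variation \cite{Freyer,Wang,Hidalgo} whenever they are computed from either portrait. It does not cover dwell-time analyses or envelope correlations. These use time order, and Theorem~\ref{t3} shows that they cannot outperform $S$ asymptotically.

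\begin{table}[h]
\centering
\caption{Order of the record length in model \eqref{model}, for $\eps^4\ll\lambda\ll1$.}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|>{\raggedright\arraybackslash}p{4.4cm}|>{\raggedright\arraybackslash}p{5.0cm}|c|}
\hline
\textbf{Method} & \textbf{Record length} & $\lambda\asymp\eps^2$\\\hline
Any classifier of standardized portraits & at least $\eps^{-4}$ & $\ge\eps^{-4}$\\\hline
Any test for switching & at least $\max(1/\lambda,\lambda/\eps^4)$ & $\ge\eps^{-2}$\\\hline
\textbf{This work}, $S$ & $\max(1/\lambda,\lambda/\eps^4)$, with optimal power & $\eps^{-2}$\\\hline
\textbf{This work}, $\widehat H$ & at most $\max(1/\lambda,\lambda^3/\eps^8)$ & $\eps^{-2}$\\\hline
\end{tabular}
\end{table}

Several ingredients have precedents. The form of $S$ follows \cite{CHP}, where the model is parametric and the switching chain is fixed. Theorems~\ref{t2} and~\ref{t3} let the switching slow down as the signal weakens, allow a nonparametric null, and prove optimality against all uses of the raw record. Approximating a shuffled sample by an independent one goes back to Stam \cite{Stam}, and Han and Niles-Weed \cite{Han} give sharper general bounds than the chain-rule estimate used here. Comparing mixtures through orthogonal polynomials is also standard \cite{WuYang}. We know of no earlier proof of the portrait barrier or of the detection limit in model \eqref{model}.

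These results do not raise the measured accuracy on the Bonn data, whose visible peaks may lie outside the weak-signal regime. Those peaks also call for caution. The first is at the German mains frequency of 50 Hz. At the sampling rate of 173.61 Hz, the fifth mains harmonic aliases to $250-173.61=76.39$ Hz, inside the second band. This suggests interference, although we have not tested that explanation. No single-channel statistic, including ours, establishes that a rhythm is of neural origin.

\section{Conclusion}\label{s4}

We determined the record length needed to detect amplitude switching in a weak rhythm, together with the best attainable power. Standardized phase-space portraits need a length of at least order $\eps^{-4}$. Ordered segment powers need $\max(1/\lambda,\lambda/\eps^4)$, which is optimal and can be as small as $\eps^{-2}$. At that length they also separate two amplitude levels from more than two.

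The analysis assumes a white or exactly prewhitened Gaussian background and exponential dwell times, and the optimal test uses the carrier spectrum and the switching rate. Adapting to these quantities, deciding whether the rate in Theorem~\ref{t4} is optimal for $\lambda\gg\eps^2$, and evaluating the method on clinical recordings remain open.

\subsection{Abbreviations}
EEG: Electroencephalogram; KL: Kullback--Leibler; TV: Total Variation.

\subsection{Data Availability}
No data were analysed and no simulations were run. All empirical figures are quoted from the cited studies.

\begin{thebibliography}{99}
\bibitem{Freyer} F.~Freyer, K.~Aquino, P.~A. Robinson, P.~Ritter, M.~Breakspear, Bistability and non-Gaussian fluctuations in spontaneous cortical activity, J. Neurosci. 29 (2009) 8512--8524.
\bibitem{Wang} S.~H. Wang et al., Neuronal synchrony and critical bistability: mechanistic biomarkers for localizing the epileptogenic network, Epilepsia 65 (2024) 2041--2053.
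\bibitem{Hidalgo} V.~M. Hidalgo et al., The amplitude modulation pattern of Gaussian noise is a fingerprint of Gaussianity, arXiv:2203.16253 (2022).
\bibitem{Nath} J.~Nath, S.~Banerjee, B.~Singha Deo, M.~Pal, P.~K. Panigrahi, Discerning and quantifying high frequency activities in EEG under normal and epileptic conditions, arXiv:2508.12670 (2025).
\bibitem{Bonn} R.~G. Andrzejak et al., Indications of nonlinear deterministic and finite-dimensional structures in time series of brain electrical activity, Phys. Rev. E 64 (2001) 061907.
\bibitem{Skaria} S.~Skaria, S.~Savithryamma, Automatic classification of seizure and seizure-free EEG signals based on phase space reconstruction features, J. Biol. Phys. 50 (2024).
\bibitem{Lahiri} J.~B. Lahiri, P.~Agarwal, S.~Kushwaha, M.~Singh, S.~Panwar, The Bonn EEG dataset was never designed for epilepsy diagnosis, arXiv:2612.15061 (2026).
\bibitem{McLeod} A.~I. McLeod, W.~K. Li, Diagnostic checking ARMA time series models using squared-residual autocorrelations, J. Time Ser. Anal. 4 (1983) 269--273.
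\bibitem{LH} K.~Linkenkaer-Hansen, V.~V. Nikouline, J.~M. Palva, R.~J. Ilmoniemi, Long-range temporal correlations and scaling behavior in human brain oscillations, J. Neurosci. 21 (2001) 1370--1377.
\bibitem{CHP} M.~Carrasco, L.~Hu, W.~Ploberger, Optimal test for Markov switching parameters, Econometrica 82 (2014) 765--784.
\bibitem{Zhang} Y.~Zhang, N.~Weinberger, Mean estimation in high-dimensional binary Markov Gaussian mixture models, arXiv:2206.02455 (2022).
\bibitem{Kaddouri} I.~Kaddouri, M.~Ndaoud, Sharp and adaptive cluster recovery in slowly mixing Gaussian hidden Markov models, arXiv:2610.09123 (2026).
\bibitem{Welch} P.~Welch, The use of fast Fourier transform for the estimation of power spectra, IEEE Trans. Audio Electroacoust. 15 (1967) 70--73.
\bibitem{Eckart} C.~Eckart, Optimal rectifier systems for the detection of steady signals, Scripps Institution of Oceanography report (1952).
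\bibitem{Lindsay} B.~G. Lindsay, Moment matrices: applications in mixtures, Ann. Statist. 17 (1989) 722--740.
\bibitem{FKK} M.~Fujisaki, G.~Kallianpur, H.~Kunita, Stochastic differential equations for the non linear filtering problem, Osaka J. Math. 9 (1972) 19--40.
\bibitem{LS} R.~S. Liptser, A.~N. Shiryaev, Statistics of Random Processes I, 2nd ed., Springer, 2001, Chapters 7 and 8.
\bibitem{McLeish} D.~L. McLeish, A maximal inequality and dependent strong laws, Ann. Probab. 3 (1975) 829--839.
\bibitem{deJong} P.~de Jong, A central limit theorem for generalized quadratic forms, Probab. Theory Related Fields 75 (1987) 261--277.
\bibitem{Stam} A.~J. Stam, Distance between sampling with and without replacement, Statist. Neerlandica 32 (1978) 81--91.
\bibitem{Han} Y.~Han, J.~Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341 (2024).
\bibitem{WuYang} Y.~Wu, P.~Yang, Optimal estimation of Gaussian mixtures via denoised method of moments, Ann. Statist. 48 (2020) 1981--2007.
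\end{thebibliography}

\end{document}
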